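\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pto}{\rightsquigarrow}

\title{A short proof of North's characterization of\\ type-theoretic weak factorization systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
North proved that four conditions on a weak factorization system in a finitely complete category are equivalent: having an $\Id$-presentation, being type-theoretic, being generated by a Moore relation system, and modeling $\Sigma$- and $\Id$-types. We give a short, self-contained proof. We show that the object of squares in a Moore relation system can always be taken to be the object of paths itself, and that symmetry of a generating relation already implies the Frobenius property. A retract argument due to Joyal then closes a single cycle of implications. The proof also yields a fifth equivalent condition: being generated by a symmetric relation.
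\end{abstract}

\tableofcontents

\section{Introduction}

The identity types of a dependent type theory give rise to a weak factorization system \cite{GG08}. North \cite{Nor17,Nor19} answered the converse question for finitely complete categories by determining which weak factorization systems model identity types. Our purpose is to simplify the proof of her theorem, which is the equivalence of (1)--(4) below. Condition (5) is a by-product of our argument.

\begin{mainthm}
Let $(\LL,\RR)$ be a weak factorization system on a finitely complete category $\C$. These conditions are equivalent:
\begin{enumerate}
\item $(\LL,\RR)$ has an $\Id$-presentation;
\item $(\LL,\RR)$ is type-theoretic;
\item some Moore relation system generates $(\LL,\RR)$;
\item $(\C,\RR)$ is a display map category which models $\Sigma$- and $\Id$-types;
\item some symmetric relation generates $(\LL,\RR)$.
\end{enumerate}
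\end{mainthm}

Here \emph{type-theoretic} means that all objects are fibrant and that the \emph{Frobenius property} holds: $\LL$ is stable under pullback along $\RR$. We keep North's definitions, and we assume no functoriality. We prove the cycle
\[ (5)\Rightarrow(2)\Rightarrow(4)\Rightarrow(1)\Rightarrow(3)\Rightarrow(5). \]
The only earlier proof of the whole equivalence that we know of is North's. Ours differs from it in three places.

First, a Moore relation system includes an object of squares $\Psi^\square X$. In \cite[\S5]{Nor19} this is built by forming a limit of four path objects and factoring a map into that limit. One must then show that the result is a path object for $\Psi X$ and apply the main technical theorem of that paper to it. We show that degenerate squares suffice: one can take $\Psi^\square X=\Psi X$ (Lemma~\ref{lem:squares}). Each of the three Moore axioms then comes from one lift.

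Second, North obtains the Frobenius property by first using transitivity and symmetry to show that $\Psi X\to X\times X$ is in $\RR$, and then lifting against a map built from this one \cite[\S3]{Nor19}. We write down the required homotopies using symmetry alone (Lemma~\ref{lem:homotopy}). The underlying plan, to lift a strong deformation retraction along a fibration, is the standard one; see \cite{GG08} and especially \cite[Prop.~6.3.1]{BG12}, which works with the stricter structure of a path object category.

Third, North obtains identity types from a comparison theorem for factorizations. It is proved by a large lifting diagram and then reapplied to an opposite relation, to a relation altered at one object, and in slices \cite[\S\S4,\,6]{Nor19}. We replace all of this by Lemma~\ref{lem:joyal}, which treats both endpoints and all slices at once. That lemma and its proof are not new. They are a special case of Joyal's base change lemma for tribes \cite{Joy17}, as presented in \cite[\S2]{KS19}. We include the proof. Joyal's lemma says nothing about Moore relation systems, and inserting it into North's argument would leave the constructions of the previous two paragraphs in place. To our knowledge, their removal is new.

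Section~\ref{sec:prelim} contains the definitions. We prove $(5)\Rightarrow(2)$ in Section~\ref{sec:frob}, $(2)\Rightarrow(4)\Rightarrow(1)$ in Section~\ref{sec:id}, and $(1)\Rightarrow(3)$ in Section~\ref{sec:moore}. In Section~\ref{sec:main} we conclude, and we also recover North's two refinements of the theorem: Moore relation systems are exactly the $\Id$-presentations, and the correspondence between (1) and (2) is an equivalence of preorders.

\section{Preliminaries}\label{sec:prelim}

Fix a finitely complete category $\C$ with terminal object $*$. We use generalized elements: $x\in X$ means a morphism $T\to X$ for an arbitrary $T$. Our formulas involve only composition and pairing into finite limits, so they define morphisms of $\C$. As in \cite{Nor19}, we freely make simultaneous choices of factorizations and lifts.

\subsection{Relations and their factorizations}

\begin{defn}
A \emph{relation} $\Psi$ on $\C$ assigns to each object $X$ an object $\Psi X$ and morphisms $\eta\colon X\to\Psi X$ and $\epsilon_0,\epsilon_1\colon\Psi X\to X$ with $\epsilon_i\eta=1$. It assigns to each $f\colon X\to Y$ a morphism $\Psi f\colon\Psi X\to\Psi Y$ with $(\Psi f)\eta=\eta f$ and $\epsilon_i\Psi f=f\epsilon_i$. It need not preserve identities or composites.
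\end{defn}

We call $\gamma\in\Psi X$ a \emph{path}, and write $\gamma\colon x\pto y$ if $\epsilon_0\gamma=x$ and $\epsilon_1\gamma=y$. Given $j\colon A\to B$ and $u,v\colon B\to Z$, a \emph{homotopy} $H\colon u\simeq_j v$ is a morphism $H\colon B\to\Psi Z$ such that $Hb\colon ub\pto vb$ and $Hj=\eta uj$.

Each $f\colon X\to Y$ factors as $\rho_f\lambda_f$ through the pullback
\[ Mf=\{(x,\gamma)\in X\times\Psi Y\mid fx=\epsilon_0\gamma\}, \]
where $\lambda_f(x)=(x,\eta fx)$ and $\rho_f(x,\gamma)=\epsilon_1\gamma$. Let $\pi\colon Mf\to X$ be the projection.

\begin{defn}
A \emph{deformation} for $f\colon X\to Y$ is a morphism $r\colon Y\to X$ with $rf=1$, together with a homotopy $h\colon fr\simeq_f 1_Y$. A \emph{transport} for $f$ is a morphism $t\colon Mf\to X$ with $t\lambda_f=1$ and $ft=\rho_f$.
\end{defn}

A deformation is the same thing as a morphism $s=(r,h)\colon Y\to Mf$ with $sf=\lambda_f$ and $\rho_fs=1$. So deformations and transports are the coalgebra and algebra structures of \cite[\S2.2]{Nor19}.

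\subsection{Weak factorization systems}

A \emph{weak factorization system} is a pair $(\LL,\RR)$ of classes of morphisms such that $\LL$ consists of the maps with the left lifting property against $\RR$, $\RR$ consists of the maps with the right lifting property against $\LL$, and every morphism is a map in $\LL$ followed by a map in $\RR$. Both classes contain the isomorphisms and are closed under composition and retracts, and $\RR$ is stable under pullback \cite[Prop.~14.1.8]{MP12}. These closure properties are the only results that we use without proof.

An object $X$ is \emph{fibrant} if $X\to *$ is in $\RR$. A relation \emph{generates} $(\LL,\RR)$ if $\lambda_f\in\LL$ and $\rho_f\in\RR$ for every $f$. The next lemma is the usual retract argument (compare \cite{RT02}).

\begin{lem}\label{lem:retract}
Suppose that $\Psi$ generates $(\LL,\RR)$. A morphism is in $\LL$ if and only if it has a deformation, and it is in $\RR$ if and only if it has a transport.
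\end{lem}
\begin{proof}
If $f\in\LL$, lifting $f$ against $\rho_f$ gives $s$ with $sf=\lambda_f$ and $\rho_fs=1$. Conversely, such an $s$ makes $f$ a retract of $\lambda_f$. The argument for $\RR$ is dual.
\end{proof}

In \cite{Nor19}, generation means that every $\lambda_f$ is a coalgebra, every $\rho_f$ is an algebra, and $\LL$ and $\RR$ are the classes of coalgebras and algebras. By the lemma, this agrees with our wording.

\subsection{Identity types}

A class of morphisms makes $\C$ a \emph{display map category} if it contains the isomorphisms and the maps to terminal objects and is stable under pullback. It \emph{models $\Sigma$-types} if it is closed under composition. Hence, for a weak factorization system $(\LL,\RR)$, the pair $(\C,\RR)$ is a display map category modeling $\Sigma$-types exactly when all objects are fibrant.

Let $q\colon P\to X$ have a section $s$. For $a\colon A\to X$, write $P_a=A\times_XP$ for the pullback of $q$ along $a$, and call
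\[ s_a=(1,sa)\colon A\to P_a \]
the \emph{base change of $(s,q)$ along $a$}. For example, $\lambda_f$ is the base change of $(\eta,\epsilon_0)$ along $f$.

\begin{defn}
An \emph{identity type} of a map $f\colon X\to Y$ in $\RR$ is a factorization
\[ X\xrightarrow{\ \eta\ }\Id(f)\xrightarrow{(\epsilon_0,\epsilon_1)}X\times_YX \]
of the diagonal such that $(\epsilon_0,\epsilon_1)\in\RR$ and, for $i=0,1$, every base change of $(\eta,\epsilon_i)$ is in $\LL$.

We say that $(\C,\RR)$ \emph{models $\Id$-types} if each slice $\C/Y$ has a relation whose value at each $f\colon X\to Y$ in $\RR$ is an identity type of $f$. An \emph{$\Id$-presentation} of $(\LL,\RR)$ is a relation on $\C$ which generates $(\LL,\RR)$ and whose value at each $X$ is an identity type of $X\to *$.
\end{defn}

\subsection{Moore relation systems}

These are the definitions of \cite[\S3.2]{Nor19}, with the diagrams written as equations.

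\begin{defn}
Let $\Psi$ be a relation on $\C$.
\begin{itemize}
\item $\Psi$ is \emph{transitive} if each $\Psi X$ has an operation $\mu$, defined on pairs $\alpha\colon x\pto y$ and $\beta\colon y\pto z$, such that $\mu(\alpha,\beta)\colon x\pto z$ and $\mu(\alpha,\eta y)=\alpha$.

\item $\Psi$ is \emph{symmetric} if each $\Psi X$ has an operation $\nu$, defined on pairs $\alpha\colon x\pto y$ and $\beta\colon x\pto z$, such that $\nu(\alpha,\beta)\colon y\pto z$ and $\nu(\eta x,\beta)=\beta$.

\item $\Psi$ is \emph{homotopical} if there are the following data. For each $X$, there are an object $\Psi^\square X$ and morphisms
\[ \eta^\square\colon X\to\Psi^\square X,\qquad e_0,e_1,\zeta\colon\Psi^\square X\to\Psi X,\qquad \delta\colon\Psi X\to\Psi^\square X \]
such that, for $i=0,1$,
\begin{equation}\label{eq:squares}\tag{H1}
\begin{gathered}
e_i\eta^\square=\zeta\eta^\square=\eta,\qquad \epsilon_0e_i=\epsilon_i\zeta,\\
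\delta\eta=\eta^\square,\qquad e_0\delta=\zeta\delta=\eta\epsilon_0,\qquad e_1\delta=1.
\end{gathered}
\end{equation}
For each $f\colon X\to Y$, there is a morphism
\[ \tau_f\colon\{(x,S)\in X\times\Psi^\square Y\mid \eta fx=\zeta S\}\to\Psi(Mf) \]
such that
\begin{equation}\label{eq:tau}\tag{H2}
\tau_f(x,S)\colon(x,e_0S)\pto(x,e_1S),\qquad \tau_f(x,\eta^\square fx)=\eta\lambda_fx.
\end{equation}
\end{itemize}
A relation with all three properties is a \emph{Moore relation system}.
\end{defn}

\section{The Frobenius property from symmetric relations}\label{sec:frob}

In this section, $\Psi$ is a symmetric relation which generates $(\LL,\RR)$.

\begin{lem}\label{lem:homotopy}
If $\ell\colon A\to B$ is in $\LL$ and $u,v\colon B\to Z$ satisfy $u\ell=v\ell$, then there is a homotopy $u\simeq_\ell v$.
\end{lem}
\begin{proof}
Take a deformation $(r,h)$ for $\ell$. The paths $\Psi u(hb)$ and $\Psi v(hb)$ both start at $u\ell rb=v\ell rb$, so we can put
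\[ Hb=\nu\bigl(\Psi u(hb),\Psi v(hb)\bigr)\colon ub\pto vb. \]
For $b=\ell a$, both arguments of $\nu$ are $\eta u\ell a$, and hence so is $Hb$.
\end{proof}

\begin{prop}\label{prop:frob}
The system $(\LL,\RR)$ is type-theoretic.
\end{prop}
\begin{proof}
The projection $\pi$ is a transport for $X\to *$, so every object is fibrant.

Let $\ell\colon A\to B$ in $\LL$ have retraction $r$, and let $p\colon E\to B$ in $\RR$ have transport $t$. We need a deformation for the projection $\ell'\colon A\times_BE\to E$. Lemma~\ref{lem:homotopy}, applied to $\ell$ and to $\lambda_p$, gives
\[ k\colon 1_B\simeq_\ell\ell r\qquad\text{and}\qquad K\colon t\simeq_{\lambda_p}\pi. \]
Define $m\colon E\to Mp$ by $me=(e,kpe)$. Then $ptm=\rho_pm=\ell rp$, so we have
\[ r'e=(rpe,tme)\in A\times_BE\qquad\text{and}\qquad Kme\colon\ell'r'e\pto e. \]
If $(a,e)\in A\times_BE$, then $kpe=k\ell a=\eta pe$, that is, $me=\lambda_pe$. Therefore $r'e=(a,e)$ and $Kme=\eta e$. So $(r',Km)$ is a deformation for $\ell'$.
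\end{proof}

\section{$\Id$-types from type-theoretic weak factorization systems}\label{sec:id}

We now show that any factorizations of the diagonals serve as identity types. The first lemma is Joyal's; for its last step, see also \cite[Lem.~3.7]{Shu15} and \cite[Lem.~3.1.3]{Joy17}.

\begin{lem}\label{lem:joyal}
Let $(\LL,\RR)$ be type-theoretic, and let $q\colon P\to X$ in $\RR$ have a section $s$ in $\LL$. Then every base change $s_a$ of $(s,q)$ is in $\LL$.
\end{lem}
\begin{proof}
Factor $a=pj$ with $j\in\LL$ and $p\in\RR$. In the following diagram, the columns compose to identities and all four squares are pullbacks.
\[ \xymatrix{
A\ar[r]^j\ar[d]_{s_a} & B\ar[r]^p\ar[d]_{s_p} & X\ar[d]^s\\
P_a\ar[r]^J\ar[d] & P_p\ar[r]\ar[d] & P\ar[d]^q\\
A\ar[r]^j & B\ar[r]^p & X
} \]
The two maps out of $P_p$ are in $\RR$, being pullbacks of $p$ and $q$. By the Frobenius property, $s_p$ and $J$ are in $\LL$, and hence so is $Js_a=s_pj$. Lifting $J$ against $P_a\to *$ gives a retraction $w$ of $J$. The squares $(1,J)$ and $(1,w)$ make $s_a$ a retract of $Js_a$.
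\end{proof}

\begin{prop}\label{prop:id}
Let $(\LL,\RR)$ be type-theoretic. For $f\colon X\to Y$ in $\RR$, every $(\LL,\RR)$-factorization of $X\to X\times_YX$ is an identity type of $f$. Moreover, $(\C,\RR)$ is a display map category which models $\Sigma$- and $\Id$-types.
\end{prop}
\begin{proof}
Both projections $X\times_YX\to X$ are pullbacks of $f$, so both maps $\epsilon_i$ of such a factorization are in $\RR$. Lemma~\ref{lem:joyal}, applied to $(\eta,\epsilon_i)$, gives the first claim.

For the second, choose an $(\LL,\RR)$-factorization of the diagonal of every object of $\C/Y$. For a morphism $g\colon X\to X'$ over $Y$, lift $\eta$ against $(\epsilon_0',\epsilon_1')$ in the square with top $\eta'g$ and bottom $(g\epsilon_0,g\epsilon_1)$. This makes the chosen factorizations a relation on $\C/Y$, whose values at maps in $\RR$ are identity types. The other requirements hold because all objects are fibrant.
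\end{proof}

The passage to $\Id$-presentations is the usual mapping path argument, as in \cite{GG08,Emm14}.

\begin{prop}\label{prop:pres}
Suppose that all objects are fibrant in $(\LL,\RR)$, and let $\Psi$ be a relation whose value at each $X$ is an identity type of $X\to *$. Then $\Psi$ is an $\Id$-presentation of $(\LL,\RR)$.
\end{prop}
\begin{proof}
For $f\colon X\to Y$, the map $\lambda_f$ is a base change of $(\eta,\epsilon_0)$, so it is in $\LL$. The map $\rho_f$ is the composite $Mf\to X\times Y\to Y$. Its first factor is the pullback of $(\epsilon_0,\epsilon_1)$ along $f\times1_Y$, and its second is a pullback of $X\to *$. So $\rho_f\in\RR$.
\end{proof}

\section{Moore relation systems from $\Id$-presentations}\label{sec:moore}

We first eliminate the squares from the definition of a homotopical relation. The idea is to regard a path as a degenerate square, going from the constant path at its source to the path itself.

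\begin{lem}\label{lem:squares}
A relation is homotopical if and only if, for every $f$, there is a homotopy $c_f\colon\lambda_f\pi\simeq_{\lambda_f}1_{Mf}$.
\end{lem}
\begin{proof}
Given the $c_f$, put
\[ \Psi^\square X=\Psi X,\qquad \eta^\square=\eta,\qquad e_0=\zeta=\eta\epsilon_0,\qquad e_1=\delta=1. \]
Every equation in \eqref{eq:squares} follows from $\epsilon_i\eta=1$. Since $\eta$ is monic, $\eta fx=\zeta S$ is equivalent to $fx=\epsilon_0S$, so the domain of $\tau_f$ is $Mf$. Now \eqref{eq:tau} says exactly that $\tau_f\colon\lambda_f\pi\simeq_{\lambda_f}1$, and we take $\tau_f=c_f$.

Conversely, for a homotopical relation, put $c_f(x,\gamma)=\tau_f(x,\delta\gamma)$. By \eqref{eq:tau} and the second line of \eqref{eq:squares}, this is defined, is a path $\lambda_fx\pto(x,\gamma)$, and equals $\eta\lambda_fx$ when $\gamma=\eta fx$.
\end{proof}

\begin{prop}\label{prop:moore}
Every $\Id$-presentation is a Moore relation system.
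\end{prop}
\begin{proof}
Since $\lambda_g\in\LL$ and $(\epsilon_0,\epsilon_1)\in\RR$, every commutative square
\[ \xymatrix@C=4em{
\operatorname{dom}g\ar[r]^d\ar[d]_{\lambda_g} & \Psi Z\ar[d]^{(\epsilon_0,\epsilon_1)}\\
Mg\ar[r]_-b\ar@{-->}[ur] & Z\times Z
} \]
has a lift. We use the following three, each of which commutes because $\epsilon_i\eta=1$.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|c}
g & Z & d & \multicolumn{1}{c|}{b} & \text{lift}\\ \hline
\epsilon_1\colon\Psi X\to X & X & 1 & (\alpha,\beta)\mapsto(\epsilon_0\alpha,\epsilon_1\beta) & \mu(\alpha,\beta)\\
\epsilon_0\colon\Psi X\to X & X & 1 & (\beta,\alpha)\mapsto(\epsilon_1\alpha,\epsilon_1\beta) & \nu(\alpha,\beta)\\
f & Mf & \eta\lambda_f & z\mapsto(\lambda_f\pi z,z) & c_f(z)
\end{array} \]
The first two lifts, which are those of \cite[\S5]{Nor19}, make the relation transitive and symmetric. The third makes it homotopical by Lemma~\ref{lem:squares}.
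\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{prop:frob} gives $(5)\Rightarrow(2)$, and Proposition~\ref{prop:id} gives $(2)\Rightarrow(4)$. Proposition~\ref{prop:pres}, applied to the relation on $\C/{*}\cong\C$, gives $(4)\Rightarrow(1)$. Proposition~\ref{prop:moore} gives $(1)\Rightarrow(3)$, and $(3)\Rightarrow(5)$ holds by definition.
\end{proof}

North also proves two finer statements, about individual relations and factorizations \cite[\S\S5,\,7]{Nor19}. We did not need them above, but they now follow quickly. The two transports in the next proof are hers.

\begin{thm}
A relation is a Moore relation system if and only if it is an $\Id$-presentation of some weak factorization system.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:moore}. For the other, let $\Psi$ be a Moore relation system, and let $\LL$ and $\RR$ be the classes of maps with a deformation and with a transport, respectively. Each $\lambda_f$ has the deformation $(\pi,c_f)$ of Lemma~\ref{lem:squares}, and each $\rho_f$ has the transport $((x,\alpha),\beta)\mapsto(x,\mu(\alpha,\beta))$. If $\ell$ has deformation $(r,h)$ and $p$ has transport $t$, then a square $pu=v\ell$ has the lift
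\[ b\mapsto t\bigl(urb,\Psi v(hb)\bigr). \]
Conversely, a map $f$ which lifts against $\rho_f$ has a deformation, and a map $f$ against which $\lambda_f$ lifts has a transport. So $(\LL,\RR)$ is a weak factorization system generated by $\Psi$. It is type-theoretic by Proposition~\ref{prop:frob}.

The map $\eta\colon X\to\Psi X$ is isomorphic to $\lambda_{1_X}$, so it is in $\LL$. The map $(\epsilon_0,\epsilon_1)\colon\Psi X\to X\times X$ has the transport
\[ (\gamma,\omega)\mapsto\nu\bigl(\Psi\pi_0(\omega),\,\mu(\gamma,\Psi\pi_1(\omega))\bigr), \]
where $\pi_0,\pi_1$ are the projections of $X\times X$. By Proposition~\ref{prop:id}, these two maps form an identity type of $X\to *$.
\end{proof}

For the second statement, a \emph{weak factorization structure} for $(\LL,\RR)$ assigns an $(\LL,\RR)$-factorization to each morphism, and to each commutative square a map of middle objects which commutes with the factors. It determines $(\LL,\RR)$ by the retract argument. A morphism of such structures, or of relations, is a family of maps between the middle objects, or between the objects $\Psi X$, which commutes with the factors, or with $\eta$ and the $\epsilon_i$. The family need not be natural.

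Let $\mathbf F\Psi$ be the factorization $f\mapsto(\lambda_f,\rho_f)$, acting on a square $(u,v)$ by $(x,\gamma)\mapsto(ux,\Psi v(\gamma))$. Let $\mathbf DW$ be the relation obtained by applying a structure $W$ to the diagonals $X\to X\times X$. Both $\mathbf F$ and $\mathbf D$ are functors, and both send functorial objects to functorial objects. The \emph{preorder truncation} of a category has $x\le y$ whenever there is a morphism $x\to y$.

\begin{thm}\label{thm:preorder}
The functors $\mathbf F$ and $\mathbf D$ induce mutually inverse equivalences between the preorder truncations of the category of $\Id$-presentations and of the category of type-theoretic weak factorization structures. The same holds for the full subcategories of functorial objects.
\end{thm}
\begin{proof}
If $\Psi$ is an $\Id$-presentation, then $\mathbf F\Psi$ is type-theoretic by the Main Theorem. If $W$ is a structure for a type-theoretic system, then $\mathbf DW$ is an $\Id$-presentation of that system by Propositions~\ref{prop:id} and~\ref{prop:pres}. Lifting gives comparison maps in both directions between any two $(\LL,\RR)$-factorizations of one morphism. Apply this to every morphism to compare $W$ with $\mathbf{FD}W$, and to every diagonal to compare $\Psi$ with $\mathbf{DF}\Psi$.
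\end{proof}

\begin{rem}
The functorial case, here and in \cite[\S7]{Nor19}, has to be read with these morphisms: it fails if they are required to be natural. Take rational vector spaces with the type-theoretic system (injections, surjections). Let $\mathrm{ev}\colon\Q[V]\to V$ be the canonical map from the free vector space on the set $V$. Let $W$ factor $f\colon X\to Y$ functorially through
\[ \{(x,y,w)\in X\oplus Y\oplus\Q[\operatorname{coker}f]\mid \mathrm{ev}(w)=[y]\} \]
by $x\mapsto(x,0,0)$ and $(x,y,w)\mapsto fx+y$. For any functorial relation $\Psi$, we have $Mf\cong X\oplus\ker\epsilon_0$ naturally, with $\rho_f(x,k)=fx+\epsilon_1k$.

Suppose there were natural morphisms $W\to\mathbf F\Psi\to W$. At $f=\pi_0\colon Y\oplus Y\to Y$, let the first send $(0,y,0)$ to $(\sigma y,\kappa y)$. Naturality for the automorphism $(y_0,y_1)\mapsto(y_0,y_0+y_1)$ over $Y$ forces $\pi_0\sigma=0$, so $\epsilon_1\kappa=1$. Following $\kappa$ by the second morphism at $0\to Y$ gives a natural linear section $s$ of $\mathrm{ev}\colon\Q[Y]\to Y$. For $Y=\Q$, multiplication by $2$ then induces a permutation of the basis of $\Q[Y]$ which doubles the nonzero vector $s(1)$. This is impossible, because a permutation preserves the sum of the absolute values of the coefficients.
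\end{rem}

\end{document}
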